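\documentclass{amsbook}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{enui}{\begin{enumerate}[(i)]}{\end{enumerate}}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\g{\mathfrak g}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\newcommand\lam{\lambda}
\newcommand\om{\omega}
\newcommand\ze{\zeta}
\newcommand\na{\nabla}
\newcommand\dd{\partial}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\wo{\setminus}
\newcommand\sub{\subseteq}
\newcommand\loc{{\operatorname{loc}}}
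\newcommand\ME{\mathcal M_{<\infty}}
\newcommand\A{\mathcal A}
\newcommand\PP{\mathcal P}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\D{\mathcal D}
\newcommand\OO{\mathcal O}

\begin{document}
\frontmatter
\title{Short Proofs of the Bubbling and Fredholm Theorems for Symplectic Vortices over the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act on a symplectic manifold in a Hamiltonian way. With a view to a quantum Kirwan map, F.~Ziltener proved two theorems about symplectic vortices over $\C$. In the aspherical case, a sequence of vortices of bounded energy subconverges to a stable map made of vortices and holomorphic spheres in the symplectic quotient. Moreover, the vertical differential of the vortex equations is Fredholm between weighted Sobolev spaces.

We give short proofs of both theorems. The estimates for the first come from one identity for invariant one-forms, and the limit tree, with all its marked points, is read off from a finite ordered set of discs. Uhlenbeck's theorems, the mean value inequality and soft rescaling are not needed. For the second, a duality argument replaces the construction of a right inverse of the gauge fixing operator.
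\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter{Motivation and main results}

\section{Symplectic vortices and the quantum Kirwan map}
Suppose that a compact connected Lie group $G$ acts on a symplectic manifold $(M,\om)$ without boundary, with equivariant momentum map $\mu$. An invariant inner product identifies the Lie algebra $\g$ with its dual. We write $L_x:\g\to T_xM$ for the infinitesimal action, so that $\om(L_x\xi,\cdot)=\lan d\mu(x)\,\cdot,\xi\ran$. We fix an invariant $\om$-compatible almost complex structure $J$, and denote by $\na$ the Levi-Civita connection of $\om(\cdot,J\cdot)$. The following is always assumed.

\medskip
\noindent{\bf Hypothesis (H):} \emph{The map $\mu$ is proper, and the action is free on $\mu^{-1}(0)$.}
\medskip

Let $M^*\sub M$ be the open set on which the action is free, and $\pi:M^*\to N:=M^*/G$ the projection. We give $N$ the quotient metric. By (H) there are $\de,c>0$ such that
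\begin{equation}\label{eq:Kde}
K_\de:=\{|\mu|\le\de\}\sub M^*,\qquad |L_x\xi|\ge c|\xi|\quad\forall x\in K_\de,\ \xi\in\g.
\end{equation}
The set $K_\de$ is compact. The symplectic quotient $(\bar M:=\mu^{-1}(0)/G,\bar\om)$ is a closed submanifold of $N$. It carries the almost complex structure $\bar J$ induced by $J$ on the horizontal spaces $H_x:=\ker d\mu(x)\cap\ker(d\mu(x)J)$.

D.~A.~Salamon proposed to deform the Kirwan map $H_G^*(M)\to H^*(\bar M)$ by counting vortices over $\C$. The two main results of Ziltener's memoir \cite{Zi2} are analytic foundations for this count. Our purpose is to prove them more simply.

We recall the vortex equations of \cite{CGS,Mu}. Since $G$-bundles over $\C$ are trivial, we may use coordinates. Let $\Omega\sub\C$ be open, $z=s+it$, and $R\ge0$. Consider a smooth pair $w=(A,u)$, with $A=\Phi\,ds+\Psi\,dt\in\Omega^1(\Omega,\g)$ and $u:\Omega\to M$. Write $d_Au:=du+L_uA=v_s\,ds+v_t\,dt$. The pair is an \emph{$R$-vortex} iff
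\begin{equation}\label{eq:vortex}
v_t=Jv_s,\qquad \dd_s\Psi-\dd_t\Phi+[\Phi,\Psi]+R^2\mu(u)=0.
\end{equation}
A \emph{vortex} is a $1$-vortex. The \emph{energy density} and the \emph{energy} on $X\sub\Omega$ are
\[e_w:=|v_s|^2+R^2|\mu(u)|^2,\qquad E(w,X):=\int_Xe_w.\]
These quantities and the \emph{orbit map} $\bar u:=Gu:\Omega\to M/G$ are gauge invariant. If $\phi(z)=a+rz$ with $r>0$, then $\phi^*w$ is an $rR$-vortex with density $r^2e_w\circ\phi$. We denote by $\ME$ the set of gauge equivalence classes of vortices over $\C$ with finite energy and relatively compact image.

\section{Bubbling for vortices over the plane}
The manifold $(M,\om)$ is \emph{aspherical} iff $\om$ integrates to zero over every smooth map $S^2\to M$. The data $(M,\om,\mu,J)$ are \emph{convex at $\infty$} iff there are a proper invariant smooth function $f:M\to[0,\infty)$ and a constant $C_0$ such that
\begin{equation}\label{eq:convex}
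\na^2f(v,v)+\na^2f(Jv,Jv)\ge0,\qquad df(x)JL_x\mu(x)\ge0,
\end{equation}
whenever $f(x)\ge C_0$ and $v\in T_xM$. The first main result is \cite[Theorem 3]{Zi2}.

\begin{thm}[Bubbling]\label{thm:bubb}
Let $(M,\om)$ be aspherical and $(M,\om,\mu,J)$ convex at $\infty$. Let $W_\nu\in\ME$ be a sequence with $E(W_\nu)>0$ and $\sup_\nu E(W_\nu)<\infty$. Let $k\ge0$, and for each $\nu$ let $z_1^\nu,\dots,z_k^\nu\in\C$ be distinct points. Then a subsequence of $(W_\nu,z_0^\nu:=\infty,z_1^\nu,\dots,z_k^\nu)$ converges to a stable map with $k+1$ marked points, in the sense of Definitions \ref{defi:st} and \ref{defi:conv}.
\end{thm}

The proof rests on three observations.

First, one identity (Lemma \ref{le:identity}) replaces the separate a priori estimates. Applied to $f$ it confines the images, and applied to $|\mu|^2$ it bounds $R^2\mu(u)$. Applied to coordinates on $N$ it gives $C^1$-compactness as $R\to\infty$, with no choice of gauge. It also produces the action that controls the necks.

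Second, the curvature of a vortex is of order zero in $u$. For bounded $R$ the elementary axial gauge therefore loses no derivatives.

Third, the tree need not be grown one bubble and one marked point at a time. We take a maximal family of discs on which energy concentrates, add the marked points and the unit discs around them, and close this family under least upper bounds. The resulting ordered set is the tree, and it is automatically stable.

\section{Fredholm theory for vortices over the plane}
Let $2<p<\infty$ and $\lam>1-2/p$. Put $\lan z\ran:=\sqrt{1+|z|^2}$ and $\|f\|_{p,\lam}:=\|\lan z\ran^\lam f\|_{L^p(\C)}$, and let $L^p_\lam$ be the corresponding space. We consider triples $w=(P,A,u)$, where $P\to\C$ is a $G$-bundle of class $W^{2,p}_\loc$, and the connection $A$ and the equivariant map $u:P\to M$ are of class $W^{1,p}_\loc$. We assume that
\begin{equation}\label{eq:B}
\overline{u(P)}\text{ is compact},\qquad |d_Au|+|F_A|+|\mu\circ u|\in L^p_\lam.
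\end{equation}
No equation is imposed on $w$. The connections $A$ and $\na$ induce connections $\na^A$ on the bundles $\g_P:=(P\times\g)/G$ and $TM^u:=(u^*TM)/G$. Let $\ze=(\al,v)$ consist of a $\g_P$-valued one-form and a section of $TM^u$, both of class $W^{1,p}_\loc$. Define
\begin{align*}
L_w^*\ze&:=-d_A^*\al+L_u^*v,\\
\|\ze\|_w&:=\|\ze\|_\infty+\big\||d_A\al|+|\na^Av|+|d\mu(u)v|+|\al|\big\|_{p,\lam},\\
\D_w\ze&:=\Big((\na^Av+L_u\al)^{0,1}-\tfrac12J(\na_vJ)(d_Au)^{1,0},\ d_A\al+d\mu(u)v\,ds\wedge dt\Big).
\end{align*}
Let $\X_w$ be the space of all $\ze$ with $L_w^*\ze=0$ and $\|\ze\|_w<\infty$. Let $\Y_w$ be the space of $L^p_\lam$-sections of $(\Lambda^{0,1}\otimes TM^u)\oplus(\Lambda^2\otimes\g_P)$. These objects depend only on the isomorphism class $W$ of $w$, and $W$ determines a class $[W]\in H_2^G(M,\mathbb Z)$; see Section \ref{sec:triv}. The second main result is \cite[Theorem 4]{Zi2}.

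\begin{thm}[Fredholm property]\label{thm:Fredholm}
Assume that $\dim M>2\dim G$, and let $p,\lam,w$ be as above.
\begin{enui}
\item The normed spaces $\X_w$ and $\Y_w$ are complete.
\item If also $\lam<2-2/p$, then $\D_w:\X_w\to\Y_w$ is a Fredholm operator of real index $\dim M-2\dim G+2\lan c_1^G(M,\om),[W]\ran$.
\end{enui}
\end{thm}

\section{Remarks, related work, organization}
\subsection*{Remarks}
\begin{rmk}[Marked points]
Distinctness of the points $z_i^\nu$ is left implicit in the statement in \cite{Zi2}. It is used in the proof there, and it is necessary. Indeed, suppose that $z_i^\nu=z_j^\nu$ for all $\nu$, with $i\ne j$. By Definition \ref{defi:conv}(ii,iv), the sequence $(\phi_{\al_j}^\nu)^{-1}(z_i^\nu)$ would tend both to $z_j$ and to a second special point of $\al_j$, namely $z_i$ or the node leading to $\al_i$.
\end{rmk}

\begin{rmk}[Results used without proof]\label{rmk:used}
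We use the Poincar\'e, Morrey and Rellich theorems, the maximum principle, interior Schauder and $L^p$-estimates \cite{GT}, and the following three facts.
\begin{enumerate}[(a)]
\item A pseudo-holomorphic map of class $C^1$ into a symplectic manifold with compatible almost complex structure is smooth. If it is defined on a punctured disc and has finite energy and relatively compact image, then it extends smoothly over the puncture \cite[Theorems B.4.1 and 4.1.2]{MS}.
\item For $m>0$ and $1<p<\infty$, the operator $m-\Delta:W^{2,p}(\C)\to L^p(\C)$ is an isomorphism \cite[Chapter V]{St2}.
\item The singular integral operator with kernel $z^{-2}$ is bounded for the norm $\||z|^\ga f\|_{L^p(\C)}$ if $1<p<\infty$ and $-2/p<\ga<2-2/p$ \cite{St1}.
\end{enumerate}
No result about vortices is quoted.
\end{rmk}

\subsection*{Related work}
The proof of Theorem \ref{thm:bubb} in \cite{Zi2} builds on \cite{CGMS,GS,Zi1} and follows the soft rescaling scheme of \cite{MS}. It uses Uhlenbeck compactness with a patching argument, a mean value inequality, an isoperimetric inequality for the invariant action, an induction over the bubbles, and a second induction over the marked points. Wang and Xu \cite{WX} extend this scheme to discs, and Woodward \cite{Wo} applies the theorem to the quantum Kirwan morphism.

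Several of our ingredients have precedents. Formula \eqref{eq:Laplace} is the computation behind the $C^0$-bound in \cite{CGMS}. An $L^p$-bound on $R^2\mu(u)$ is due to Gaio and Salamon \cite[Lemma 9.1]{GS}. Lemma \ref{le:peak}(i) is the point selection trick of Heinz and Hofer, see \cite[Chapter 4]{MS}. Families of mutually inequivalent scales are standard in concentration arguments, as in \cite{BC}, and Swaminathan \cite{Sw} also builds trees from configurations of points and radii. Inequality \eqref{eq:iso} is a crude version of the isoperimetric inequalities of \cite{GS,Zi1,CWW}. We obtain it from Cartan's basic representative of $\om-\mu$, and we turn it into a length bound by the argument of {\L}ojasiewicz \cite{Lo}.

For Theorem \ref{thm:Fredholm} we keep Ziltener's outline: augment the operator, split $TM^u$ near $\infty$, and compare with a model. Venugopalan and Xu \cite{VX} reprove the Fredholm property of the augmented operator when $w$ is a vortex and $\lam<1$. We treat the model by the Cauchy transform and a count of poles, in place of Lockhart--McOwen theory and a Hardy inequality. The main saving is in the passage to $\D_w$. In \cite{Zi2} this requires a right inverse of $L_w^*$, patched together from local inverses in Uhlenbeck gauges. Here it takes one paragraph.

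\subsection*{Organization}
Chapters \ref{chap:bubb} and \ref{chap:Fredholm} contain the proofs of Theorems \ref{thm:bubb} and \ref{thm:Fredholm}, and are independent of each other. The letter $C$ denotes a constant that may change from line to line.

\chapter{Bubbling for vortices over the plane}\label{chap:bubb}

\section{Stable maps and convergence}
We restate the two definitions of \cite{Zi2} in terms of rooted trees. Identify $S^2=\C\cup\{\infty\}$. The orbit map of a class in $\ME$ extends continuously to $S^2$, with value in $\bar M$ at $\infty$; see Corollary \ref{cor:ev}. A $\bar J$-holomorphic map $\bar u$ has energy density $|\dd_s\bar u|^2$ and energy $\int\bar u^*\bar\om$.

\begin{defi}[Stable map]\label{defi:st}
A \emph{stable map with $k+1$ marked points} consists of the following data:
\begin{itemize}
\item a finite tree with vertex set $T=T_0\sqcup T_1\sqcup T_\infty$;
\item for $\al\in T_1$, a class $W_\al\in\ME$, whose orbit map we denote by $\bar u_\al$;
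\item for $\al\in T_\infty$, a $\bar J$-holomorphic map $\bar u_\al:S^2\to\bar M$;
\item nodal points $z_{\al\be}\in S^2$ for adjacent $\al,\be$, and marked points $(\al_i,z_i)\in T\times S^2$ for $i=0,\dots,k$.
\end{itemize}
The \emph{special points} of $\al$ are the points $z_{\al\be}$ and the points $z_i$ with $\al_i=\al$. We take $\al_0$ as the root. We put $z_{\al_0,0}:=z_0$, and $z_{\al,0}:=z_{\al\be}$ if $\be$ is the parent of $\al$. The following conditions are required.
\begin{enui}
\item {\bf(Combinatorics)} The root is not in $T_0$. The parent of a vertex in $T_0$ lies in $T_0\cup T_1$, and the parent of a vertex in $T_1\cup T_\infty$ lies in $T_\infty$.
\item {\bf(Special points)} The special points of each vertex are distinct, and $z_{\al,0}=\infty$ for $\al\in T_1$.
\item {\bf(Connectedness)} If $\al,\be\in T_1\cup T_\infty$ are adjacent, then $\bar u_\al(z_{\al\be})=\bar u_\be(z_{\be\al})$.
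\item {\bf(Stability)} A vertex in $T_1$ of zero energy has at least two special points. A vertex in $T_0$, or in $T_\infty$ of zero energy, has at least three.
\end{enui}
\end{defi}

\begin{defi}[Convergence]\label{defi:conv}
The sequence $(W_\nu,\infty,z_1^\nu,\dots,z_k^\nu)$ \emph{converges} to a stable map iff
\begin{equation}\label{eq:energy}
\lim_{\nu\to\infty}E(W_\nu)=\sum_{\al\in T_1}E(W_\al)+\sum_{\al\in T_\infty}E(\bar u_\al),
\end{equation}
and there are M\"obius transformations $\phi_\al^\nu$, $\al\in T$, with the following properties.
\begin{enui}
\item For $\al\in T_1$, $\phi_\al^\nu$ is a translation. For $\al\in T_\infty$ we have $\phi_\al^\nu(z_{\al,0})=\infty$, and $(\phi_\al^\nu\circ\psi)'\to\infty$ for every M\"obius transformation $\psi$ with $\psi(\infty)=z_{\al,0}$.
\item For adjacent $\al,\be$ we have $(\phi_\al^\nu)^{-1}\circ\phi_\be^\nu\to z_{\al\be}$, locally uniformly on $S^2\wo\{z_{\be\al}\}$.
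\item For $\al\in T_1$ we have $(\phi_\al^\nu)^*W_\nu\to W_\al$ in $C^\infty$ modulo gauge on compact subsets of $\C$. For $\al\in T_\infty$, let $Q\sub S^2$ be a compact set that avoids $z_{\al,0}$ and the nodal points of $\al$. Then the orbit map of $W_\nu$, composed with $\phi_\al^\nu$, eventually maps $Q$ to $N$ and converges to $\bar u_\al$ in $C^1$ on $Q$.
\item We have $(\phi_{\al_i}^\nu)^{-1}(z_i^\nu)\to z_i$ for $i=1,\dots,k$.
\end{enui}
\end{defi}

\section{Compactness for rescaled vortices}
On a disc centered at $0$, or on $\C$, every connection can be put in \emph{axial gauge}, meaning $\Phi=0$ and $\Psi(0,t)=0$. To achieve this, use parallel transport along the $t$-axis and then along horizontal lines. In this gauge an $R$-vortex satisfies
\begin{equation}\label{eq:axial}
\Psi(s,t)=-R^2s\int_0^1\mu\big(u(\tau s,t)\big)\,d\tau .
\end{equation}
From now on we abbreviate $v:=v_s$.

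\begin{lemma}[Basic identity]\label{le:identity}
Let $\vartheta$ be an invariant one-form and $h$ an invariant function, both defined on an open invariant set containing the image of an $R$-vortex $(A,u)$. Then
\begin{align}
\label{eq:identity}d\big(\vartheta(d_Au)\big)&=\big(d\vartheta(v,Jv)-R^2\vartheta(L_u\mu(u))\big)\,ds\wedge dt,\\
\label{eq:Laplace}\Delta(h\circ u)&=\na^2h(v,v)+\na^2h(Jv,Jv)+R^2dh\big(JL_u\mu(u)\big).
\end{align}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:identity}]
The statements are local and gauge invariant, so we may assume that $\Phi=0$. Invariance of $\vartheta$ gives $d(\vartheta(L\xi))=d\vartheta(\cdot,L\xi)$ for constant $\xi\in\g$. Hence
\begin{align*}
\dd_s\big(\vartheta(\dd_tu)\big)-\dd_t\big(\vartheta(\dd_su)\big)&=d\vartheta(\dd_su,\dd_tu),\\
\dd_s\big(\vartheta(L_u\Psi)\big)&=d\vartheta(\dd_su,L_u\Psi)+\vartheta(L_u\dd_s\Psi).
\end{align*}
Adding these equations and using \eqref{eq:vortex}, we obtain \eqref{eq:identity}.

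Now take $\vartheta:=\om(\na h,\cdot)=-dh\circ J$. Then $\vartheta(d_Au)=\dd_s(h\circ u)\,dt-\dd_t(h\circ u)\,ds$, and $d\vartheta$ is the Lie derivative of $\om$ along $\na h$. Since $J$ is orthogonal, we have $(\na\om)(v,Jv)=\lan(\na J)v,Jv\ran=0$. Therefore
\[d\vartheta(v,Jv)=\om(\na_v\na h,Jv)+\om(v,\na_{Jv}\na h)=\na^2h(v,v)+\na^2h(Jv,Jv),\]
and \eqref{eq:Laplace} follows.
\end{proof}

\begin{prop}[Compactness with bounded densities]\label{prop:cpt}
Let $w_\nu$ be $R_\nu$-vortices over $\Omega$ with images in a fixed compact set. Assume that $R_\nu\to R\in[0,\infty]$ and that the densities $e_{w_\nu}$ are locally uniformly bounded. Then the following holds along a subsequence.
\begin{enui}
\item If $R<\infty$ and $\Omega$ is $\C$ or a disc centered at $0$, then in axial gauge $w_\nu$ converges in $C^\infty_\loc$ to an $R$-vortex $(A,u)$. If $R=0$, then $A=0$ and $u$ is $J$-holomorphic.
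\item If $R=\infty$, then on each compact set $\bar u_\nu$ eventually takes values in $N$, and it converges in $C^1_\loc$ to a $\bar J$-holomorphic map $\bar u:\Omega\to\bar M$.
\end{enui}
In both cases $e_{w_\nu}$ converges locally uniformly to the density of the limit.
\end{prop}
\begin{proof}[Proof of Proposition \ref{prop:cpt}]
We may take the compact set to be invariant. We often omit the index $\nu$; all bounds are uniform in $\nu$.

We prove {\bf statement (i)}. Embed $M$ in some $\R^n$. By \eqref{eq:axial}, $\Psi$ is locally bounded. Since $\dd_su=v$ and $\dd_tu=Jv-L_u\Psi$, it follows that $u$ is bounded in $C^1_\loc$. Differentiating
\[\dd_su=-J(u)\dd_tu-J(u)L_u\Psi,\qquad\dd_tu=J(u)\dd_su-L_u\Psi,\]
we see that $\Delta u$ is a fixed smooth function of $(u,du,\Psi,d\Psi)$, since the mixed second derivatives cancel. By \eqref{eq:axial}, a bound on $u$ in $C^1_\loc$ or $C^{j,1/2}_\loc$ implies the same bound on $\Psi$. So $\Delta u$ is locally bounded, and $u$ is bounded in $C^{1,1/2}_\loc$. By Schauder estimates and induction, $(u,\Psi)$ is bounded in $C^{j,1/2}_\loc$ for every $j$. The Arzel\`a--Ascoli theorem now gives (i) and the convergence of the densities.

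We prove {\bf statement (ii)}. Consider a closed disc $\bar B_\rho(z_0)\sub\Omega$ on which $e_{w_\nu}\le b$. For large $\nu$ we have $u\in K_\de$ on this disc, because $R_\nu^2|\mu(u)|^2\le b$. The function $h:=|\mu|^2/2$ has gradient $JL\mu$, and on $K_\de$ it satisfies $\na^2h(v,v)\ge-C|\mu||v|^2$. By \eqref{eq:Laplace} and \eqref{eq:Kde}, the function $y:=R_\nu^4|\mu(u)|^2$ therefore satisfies
\[\Delta y\ge R_\nu^2\big(2c^2y-Cb\sqrt y\big)\ge R_\nu^2\big(c^2y-C'b^2\big),\qquad y\le bR_\nu^2.\]
The function $y-bR_\nu^2|z-z_0|^2/\rho^2$ is nonnegative at $z_0$ and nonpositive on the boundary. Hence it attains its maximum at an interior point $z_1$, where $\Delta y\le4bR_\nu^2/\rho^2$. It follows that
\[y(z_0)\le y(z_1)\le c^{-2}\big(C'b^2+4b/\rho^2\big).\]
Thus $R_\nu^2|\mu(u_\nu)|$ is locally uniformly bounded.

Embed $N$ in some $\R^n$ and apply \eqref{eq:Laplace} to the components of $\pi$. This shows that $\Delta\bar u_\nu$ is locally uniformly bounded. Hence $\bar u_\nu$ is bounded in $C^{1,1/2}_\loc$, and a subsequence converges in $C^1_\loc$ to a map $\bar u:\Omega\to\bar M$.

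Let $z_\nu\to z\in\Omega$, and let $v\in T_xM$ be a limit point of the vectors $v_\nu(z_\nu)$. Then $\mu(x)=0$, $d\pi\,v=\dd_s\bar u(z)$ and $d\pi\,Jv=\dd_t\bar u(z)$. Both derivatives are tangent to $\bar M$, so $v$ and $Jv$ lie in $\ker d\mu(x)$. This means that $v\in H_x$. Consequently $\dd_t\bar u=\bar J\dd_s\bar u$ and $|v|=|\dd_s\bar u|$ at $z$. Since $R_\nu^2|\mu(u_\nu)|^2\to0$, we conclude that $e_{w_\nu}(z_\nu)\to|\dd_s\bar u(z)|^2$. This proves (ii) and the locally uniform convergence of the densities.
\end{proof}

\section{Peaks}
Let $w$ be a vortex over $\C$ and $\eps>0$. We call a disc $B_r(a)$ an \emph{$\eps$-peak} of $w$ iff
\[r\sqrt{e_w(a)}=\eps,\qquad r\sqrt{e_w}\le2\eps\ \text{ on }B_r(a).\]

\begin{lemma}[Peaks]\label{le:peak}
\begin{enui}
\item If $\rho\sqrt{e_w(z)}\ge2\eps$, then $B_\rho(z)$ contains an $\eps$-peak.
\item For every compact set $K\sub M$ and $\eps>0$ there is $\hbar>0$ such that a vortex with image in $K$ has energy at least $\hbar$ on each of its $\eps$-peaks.
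\end{enui}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:peak}]
For (i), let $a$ maximize $(\rho-|y-z|)\sqrt{e_w(y)}$ over $y\in\bar B_\rho(z)$. Put $d:=\rho-|a-z|$ and $r:=\eps/\sqrt{e_w(a)}$. The maximum is at least $2\eps$, so $r\le d/2$. On $B_r(a)$ we thus have $\rho-|y-z|\ge d/2$, and hence $\sqrt{e_w}\le2\sqrt{e_w(a)}$.

If (ii) fails, there are peaks whose energies tend to $0$. Rescale them to the unit disc. The rescaled densities are at most $4\eps^2$, and they equal $\eps^2$ at $0$. By Proposition \ref{prop:cpt} a subsequence of them converges locally uniformly. The limit is continuous, is positive at $0$, and has integral $0$, which is absurd.
\end{proof}

We write
\[\ell_w(r):=r\max_{|z|=r}\sqrt{e_w(z)}.\]

\begin{cor}[Decay and boundedness of the image]\label{cor:decay}
If $w$ represents a class in $\ME$, then $\ell_w(r)\to0$ as $r\to\infty$. If $(M,\om,\mu,J)$ is convex at $\infty$, then the images of all such $w$ lie in one compact set $K_0$.
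\end{cor}
\begin{proof}[Proof of Corollary \ref{cor:decay}]
Suppose that $|z|\sqrt{e_w(z)}\ge4\eps$ for arbitrarily large $z$. By Lemma \ref{le:peak}, the discs $B_{|z|/2}(z)$ then have energy at least $\hbar$. This contradicts $E(w)<\infty$, and proves the first statement.

In particular $\mu(u(z))\to0$ as $z\to\infty$. Let $C_1$ exceed both $C_0$ and the maximum of $f$ on $\mu^{-1}(0)$. Since $\mu$ is proper, the open set $\{f\circ u>C_1\}$ is bounded. On it $f\circ u$ is subharmonic, by \eqref{eq:Laplace} and \eqref{eq:convex}. So it is empty, and we may take $K_0:=\{f\le C_1\}$.
\end{proof}

\section{Necks}
\begin{prop}[Neck estimate]\label{prop:neck}
There are constants $\eps_0,C>0$ with the following property. Let $w$ be a vortex over $\C$, let $1\le r_-<r_+<\infty$, and assume that $\ell_w\le\eps_0$ on $[r_-,r_+]$. Then $\bar u$ maps the annulus $\{r_-\le|z|\le r_+\}$ to $K_\de/G$, and for $|z_\pm|=r_\pm$ we have
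\begin{align}
\label{eq:neck E}E\big(w,\{r_-\le|z|\le r_+\}\big)&\le C\big(\ell_w(r_-)^2+\ell_w(r_+)^2\big),\\
\label{eq:neck d}\operatorname{dist}_N\big(\bar u(z_-),\bar u(z_+)\big)&\le C\big(\ell_w(r_-)+\ell_w(r_+)\big).
\end{align}
\end{prop}
\begin{proof}[Proof of Proposition \ref{prop:neck}]
We take $\eps_0\le\de$, so that $u\in K_\de$ on the annulus. On $M^*$ consider the invariant one-form $\vartheta:=\lan\mu,(L^*L)^{-1}L^*\,\cdot\,\ran$. It satisfies $\vartheta(L\xi)=\lan\mu,\xi\ran$, and $|\vartheta|\le|\mu|/c$ on $K_\de$. By Cartan's formula, the closed invariant form $\om+d\vartheta$ annihilates every $L\xi$. Hence it equals $\pi^*\varpi$ for a closed two-form $\varpi$ on $N$. Now \eqref{eq:identity} reads
\begin{equation}\label{eq:exact}
e_w\,ds\wedge dt=\bar u^*\varpi-d\big(\vartheta(d_Au)\big).
\end{equation}

For $r\in[r_-,r_+]$ put
\[g(r):=\int_0^{2\pi}r^2e_w(r\mathrm e^{i\varphi})\,d\varphi\le2\pi\ell_w(r)^2.\]
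The loop $\ga_r(\varphi):=\bar u(r\mathrm e^{i\varphi})$ lies in the compact set $K_\de/G$ and has length at most $\sqrt{2\pi g(r)}\le2\pi\eps_0$. If $\eps_0$ is small, we may fill it with the geodesic cone
\[D_r(\rho,\varphi):=\exp_{\ga_r(0)}\big(\rho\exp_{\ga_r(0)}^{-1}\ga_r(\varphi)\big),\qquad0\le\rho\le1.\]
This cone is smooth in $(r,\rho,\varphi)$, stays in a fixed compact set, and has area at most $Cg(r)$. Define
\[\A(r):=\int D_r^*\varpi-\int_{|z|=r}\vartheta(d_Au).\]
Apply Stokes' theorem to the family of cones, whose face $\rho=0$ is a curve. Together with \eqref{eq:exact} it shows that $\A(r_2)-\A(r_1)$ is the energy between the radii $r_1$ and $r_2$. Furthermore $|\mu(u)||v|\le e_w$ and $r\le r^2$, so the second term of $\A(r)$ is at most $Cg(r)$ in absolute value. Thus
\begin{equation}\label{eq:iso}
r\A'(r)=g(r),\qquad|\A(r)|\le Cg(r).
\end{equation}
This gives \eqref{eq:neck E}.

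The function $\A$ is nondecreasing, and $g$ vanishes in the interior of its zero set. Where $\A\ne0$, \eqref{eq:iso} gives $\sqrt g/r\le C\A'/\sqrt{|\A|}$. Hence
\[\int_{r_-}^{r_+}\frac{\sqrt{g(r)}}r\,dr\le C\Big(\sqrt{|\A(r_-)|}+\sqrt{|\A(r_+)|}\Big)\le C\big(\ell_w(r_-)+\ell_w(r_+)\big).\]
By the Cauchy--Schwarz inequality, the left hand side bounds the mean over $\varphi$ of the length of the radial path $r\mapsto\bar u(r\mathrm e^{i\varphi})$. So it bounds the length of one such path. Adding the lengths of the loops $\ga_{r_\pm}$, we obtain \eqref{eq:neck d}.
\end{proof}

\begin{cor}[Evaluation at $\infty$]\label{cor:ev}
If $w$ represents a class in $\ME$, then $\bar u(z)$ converges to a point of $\bar M$ as $z\to\infty$.
\end{cor}
\begin{proof}[Proof of Corollary \ref{cor:ev}]
By Corollary \ref{cor:decay} and \eqref{eq:neck d}, $\bar u(z)$ is Cauchy in the compact set $K_\de/G$, and $\mu(u(z))\to0$.
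\end{proof}

\section{Proof of the bubbling result}
A \emph{frame} $\al$ is a sequence of centers $a_\al^\nu\in\C$ and radii $r_\al^\nu$, where the radii are all positive or all zero. We picture it as a sequence of discs or of points, and we omit the index $\nu$. We write
\[\be\preceq\al\quad:\Longleftrightarrow\quad|a_\be-a_\al|+r_\be=O(r_\al).\]
This is a preorder. Two frames are \emph{equivalent} iff each is $\preceq$ the other, and $\prec$ denotes the strict relation.

Whenever finitely many frames are in play, we pass to a subsequence along which their radii and all quotients $r_\be/r_\al$ and $(a_\be-a_\al)/r_\al$ converge, possibly to $\infty$. Then $\be\prec\al$ holds iff $r_\al>0$, $r_\be/r_\al\to0$, and the \emph{position}
\[z_{\al\be}:=\lim_{\nu\to\infty}\frac{a_\be-a_\al}{r_\al}\]
is finite. The following facts are immediate from the triangle inequality.
\begin{enumerate}[(F1)]
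\item If $\ga\preceq\al$ and $\ga\preceq\be$, then $\al$ and $\be$ are comparable.
\item If $\ga\preceq\be\prec\al$, then $z_{\al\ga}=z_{\al\be}$.
\item A finite nonempty set $X$ of frames has a least upper bound, its \emph{join}. For any $\be\in X$, it is given by the center $a_\be$ and the radius $\max_{\ga\in X}(|a_\ga-a_\be|+r_\ga)$.
\item If $\be,\ga\prec\al$ and $z_{\al\be}=z_{\al\ga}$, then the join of $\be$ and $\ga$ is $\prec\al$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:bubb}]
Choose representatives $w_\nu$ of $W_\nu$, with densities $e_\nu$. Their images lie in $K_0$, by Corollary \ref{cor:decay}. Put $\eps:=\eps_0/4$, with $\eps_0$ as in Proposition \ref{prop:neck}, and let $\hbar$ correspond to $K_0$ and $\eps$. For a frame $\al$ with positive radii, put
\[\phi_\al^\nu(z):=a_\al+r_\al z.\]
Then $(\phi_\al^\nu)^*w_\nu$ is an $r_\al$-vortex. We denote its density by $e_\al^\nu$.

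\medskip
{\bf A maximal family of peaks.} A \emph{peak frame} is a frame whose $\nu$-th disc is an $\eps$-peak of $w_\nu$. Such frames exist, by Lemma \ref{le:peak}(i) and $E(W_\nu)>0$. Consider two inequivalent peak frames. Either their discs are eventually disjoint, or one of them, $\be$, is $\prec$ the other, $\al$. In the second case the intersection of the discs has energy at most $4\pi\eps^2r_\be^2/r_\al^2$, which tends to $0$. Hence no subsequence admits more than $\sup_\nu E(W_\nu)/\hbar$ pairwise inequivalent peak frames.

We choose a subsequence and a family $\PP\ne\emptyset$ of pairwise inequivalent peak frames of the largest possible size. Maximality has the following consequence.
\begin{itemize}
\item[$(*)$] Every peak frame defined along a subsequence is equivalent, along a further subsequence, to a member of $\PP$.
\end{itemize}

\begin{claim}\label{claim:bound}
Let $\al$ be a frame with positive radii. The densities $e_\al^\nu$ are locally uniformly bounded on the complement of $\{z_{\al\be}\mid\be\in\PP,\ \be\prec\al\}$.
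\end{claim}
\begin{proof}[Proof of Claim \ref{claim:bound}]
Suppose that $y_\nu\to y\in\C$ and $e_\al^\nu(y_\nu)\to\infty$ along a subsequence. The disc with center $\phi_\al^\nu(y_\nu)$ and radius $2\eps r_\al/\sqrt{e_\al^\nu(y_\nu)}$ contains an $\eps$-peak. These peaks form a frame $\prec\al$ with position $y$. By $(*)$ and (F2), $y=z_{\al\be}$ for some $\be\in\PP$ with $\be\prec\al$.
\end{proof}

\begin{claim}\label{claim:small}
No member of $\PP$ has radii tending to $0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:small}]
Otherwise there is such a member $\al$ that is minimal in $\PP$. By Claim \ref{claim:bound} and Proposition \ref{prop:cpt}(i), a subsequence of $(\phi_\al^\nu)^*w_\nu$ converges to a $J$-holomorphic map $u:\C\to K_0$. It has finite energy, and $|\dd_su(0)|=\eps$. By Remark \ref{rmk:used}(a) it extends to a sphere of positive symplectic area. This contradicts asphericity.
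\end{proof}

{\bf The tree.} The \emph{seeds} are the following frames:
\begin{itemize}
\item the members of $\PP$;
\item the \emph{points} $z_1^\nu,\dots,z_k^\nu$, with radius $0$;
\item the \emph{unit frames}, with centers $z_1^\nu,\dots,z_k^\nu$ and radius $1$.
\end{itemize}
Let $\widehat T$ be the set of equivalence classes of joins of nonempty sets of seeds. This finite ordered set is closed under joins and has a largest element $\al_0$. By (F1), every other element has a \emph{parent}, namely the least element strictly above it. So $\widehat T$ is a tree with root $\al_0$, and the $k$ points are among its leaves.

Let $T$ be obtained from $\widehat T$ by deleting the $k$ points. Since these are distinct, every element of $T$ has positive radii. We put it in $T_0$, $T_1$ or $T_\infty$ according to whether its radii tend to $0$, to a positive number, or to $\infty$. We fix a frame in each class, choosing $r_\al\equiv1$ for $\al\in T_1$.

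If $\be\in T$ has parent $\al$, the nodal points are the position $z_{\al\be}$ and $z_{\be\al}:=\infty$. We put $z_0:=\infty$. For $i\ge1$, we let $\al_i$ be the parent of the $i$-th point, and $z_i$ its position in $\al_i$. Thus the special points of $\al\in T$ are $z_{\al,0}=\infty$ and the positions of its children in $\widehat T$. Two children cannot have the same position: by (F4) their join would lie strictly below $\al$, and hence would equal both. This proves condition \ref{defi:st}(ii). Conditions \ref{defi:conv}(i,ii,iv) hold by the definitions of $\phi_\al^\nu$ and of the positions.

We check condition \ref{defi:st}(i). The root lies above a member of $\PP$, so it is not in $T_0$, by Claim \ref{claim:small}. The parent of a vertex in $T_1\cup T_\infty$ is in $T_\infty$, because the quotient of their radii tends to $\infty$. Now let $\be$ be a point or a vertex in $T_0$. By Claim \ref{claim:small} it is a join of points. By (F1) it lies strictly below the unit frame around any one of them. Hence its parent is in $T_0\cup T_1$, as required. In particular, all children of a vertex in $T_\infty$ are in $T_1\cup T_\infty$.

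\medskip
{\bf The components.} We pass to a subsequence for each vertex in turn.

Let $\al\in T_1$. By Claim \ref{claim:small}, no member of $\PP$ is $\prec\al$. So Claim \ref{claim:bound} and Proposition \ref{prop:cpt}(i) yield a limit $W_\al$ of $(\phi_\al^\nu)^*W_\nu$ over $\C$. It has finite energy and image in $K_0$, and thus lies in $\ME$.

Let $\al\in T_\infty$. By (F2), the position of any member of $\PP$ strictly below $\al$ is a nodal point of $\al$. So Claim \ref{claim:bound} and Proposition \ref{prop:cpt}(ii) yield a $\bar J$-holomorphic limit away from the special points. It has finite energy, and therefore extends to a sphere $\bar u_\al$.

This proves condition \ref{defi:conv}(iii). Moreover, $e_\al^\nu$ converges to the density $e_\al$ of the limit, locally uniformly on $\C$ if $\al\in T_1$, and away from the special points if $\al\in T_\infty$.

We check the stability condition \ref{defi:st}(iv). There are three kinds of vertices $\al\in T$.
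\begin{itemize}
\item Suppose that $\al$ is equivalent to a member of $\PP$. The preimages of the peaks under $\phi_\al^\nu$ converge to a disc, and $e_\al^\nu$ is uniformly bounded on them. By dominated convergence, the component $\al$ has energy at least $\hbar$.
\item Suppose that $\al$ is equivalent to a unit frame. Then it lies in $T_1$ and has a child. So it has at least two special points.
\item Otherwise, $\al$ is the join of seeds that all lie strictly below it. They cannot all lie below a single child. So $\al$ has at least two children, and at least three special points.
\end{itemize}

{\bf The necks.} It remains to prove connectedness and \eqref{eq:energy}. Let $\be\in T_1\cup T_\infty$ have parent $\al$. For $\tau\ge2$ consider the concentric discs
\[D_\be^-:=B_{\tau r_\be}(a_\be),\qquad D_\be^+:=B_{r_\al/\tau}(a_\be).\]
If $\be$ is the root, we put $D_\be^+:=\C$ and omit all references to $\al$ below. We call $\overline{D_\be^+}\wo D_\be^-$ the \emph{neck} of $\be$.

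\begin{claim}\label{claim:neck}
There is $\tau_0$ such that for $\tau\ge\tau_0$ and all large $\nu$ we have $|z-a_\be|\sqrt{e_\nu(z)}\le\eps_0$ on the neck of $\be$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:neck}]
Otherwise, along a subsequence there are points $y_\nu$ such that $\rho:=|y_\nu-a_\be|$ satisfies
\[\rho/r_\be\to\infty,\qquad\rho/r_\al\to0,\qquad\rho\sqrt{e_\nu(y_\nu)}>4\eps.\]
The discs $B_{\rho/2}(y_\nu)$ contain a peak frame $\ga$. The join of $\be$ and $\ga$ has center $a_\be$ and radius between $\rho/2$ and $3\rho/2$. Hence it lies strictly above $\be$ and strictly below $\al$. By $(*)$ its class belongs to $\widehat T$. This is impossible, since $\al$ is the parent of $\be$, or $\be$ is the root.
\end{proof}

Thus Proposition \ref{prop:neck}, translated by $a_\be$, applies to the neck for $\tau\ge\tau_0$ and large $\nu$. For the root we let the outer radius tend to $\infty$ and use Corollary \ref{cor:decay}. For large $\tau$, as $\nu\to\infty$, the sum of the two boundary values of $\ell$ tends to
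\[\eta(\tau):=\tau\max_{|z|=\tau}\sqrt{e_\be(z)}+\tau^{-1}\max_{|z-z_{\al\be}|=1/\tau}\sqrt{e_\al(z)}.\]
We have $\eta(\tau)\to0$ as $\tau\to\infty$, by Corollary \ref{cor:decay} for vortices and by smoothness for spheres. Inequality \eqref{eq:neck d} gives
\[\operatorname{dist}_N\big(\bar u_\be(\tau),\bar u_\al(z_{\al\be}+1/\tau)\big)\le C\eta(\tau).\]
Letting $\tau\to\infty$, we obtain $\bar u_\be(\infty)=\bar u_\al(z_{\al\be})$. This is condition \ref{defi:st}(iii).

Finally, fix a large $\tau$ and let $\nu$ be large. For $\al\in T_\infty$, the discs $D_\be^+$ of the children $\be$ of $\al$ are disjoint and contained in $D_\al^-$. Hence, up to a null set, $\C$ is the disjoint union of the necks and of the sets
\[D_\al^-\quad(\al\in T_1),\qquad D_\al^-\wo\bigcup_{\be\text{ child of }\al}D_\be^+\quad(\al\in T_\infty).\]
By \eqref{eq:neck E}, the upper limit of the energy on a neck is at most $C\eta(\tau)^2$. The energy on the set belonging to $\al$ converges to the integral of $e_\al$ over $B_\tau(0)$ or over $B_\tau(0)\wo\bigcup_\be B_{1/\tau}(z_{\al\be})$, respectively. Letting $\tau\to\infty$, we obtain \eqref{eq:energy}. This proves Theorem \ref{thm:bubb}.
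\end{proof}

\chapter{Fredholm theory for vortices over the plane}\label{chap:Fredholm}
In this chapter $p>2$, $\lam>1-2/p$, and $w=(P,A,u)$ satisfies \eqref{eq:B}. We assume that $\bar n:=\frac12\dim M-\dim G>0$. We write $\bar\dd:=\frac12(\dd_s+i\dd_t)$, $\dd:=\frac12(\dd_s-i\dd_t)$, and $p':=p/(p-1)$. The space $W^{1,p}_\lam$ consists of the functions $f$ with $f,df\in L^p_\lam$. It embeds in $L^\infty$.

\section{A trivialization at infinity and the Chern number}\label{sec:triv}
\begin{lemma}[Gauge at $\infty$]\label{le:gauge}
For large $R$ there is a trivialization of $P$ over $\{|z|\ge R\}$, of class $W^{1,p}_\loc$, in which $u(z)$ converges to a point $x_\infty\in\mu^{-1}(0)$ as $z\to\infty$, and $|du|+|A|\le C|d_Au|$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:gauge}]
The function $|\mu\circ u|$ lies in $W^{1,p}(\C)$, and so tends to $0$ at $\infty$. Hence for large $|z|$ the orbit map $\bar u$ takes values in $K_\de/G$, and $|d\bar u|\le|d_Au|$. By Morrey's inequality, the oscillation of $\bar u$ on $\{2^j\le|z|\le2^{j+1}\}$ is at most $C2^{j(1-2/p-\lam)}$. These numbers are summable, so $\bar u$ has a limit in $\bar M$.

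Choose a smooth section $\sigma$ of $\pi:M^*\to N$ near this limit. There is a unique trivialization of $P$ near $\infty$ in which $u=\sigma\circ\bar u$. In it we have $|du|\le C|d\bar u|$, and $c|A|\le|L_uA|\le|d_Au|+|du|$.
\end{proof}

An automorphism of $w$ is parallel, and it is trivial near $\infty$, where $u\in M^*$. So it is trivial. Hence the spaces $\X_w$, $\Y_w$ and operators $\D_w$ of isomorphic triples are canonically identified.

Near $\infty$ the map $u$ identifies $P$ with the pullback of the bundle $M^*\to N$ under $\bar u$. By Lemma \ref{le:gauge} this gives a continuous extension of $(P,u)$ over $S^2$. The class $[W]\in H_2^G(M,\mathbb Z)$ is by definition the class of this extension. By naturality of the Chern class,
\[d:=\lan c_1^G(M,\om),[W]\ran\]
is the degree of the resulting extension of $TM^u$.

Define complex linear maps $L_x^\C:\g^\C\to T_xM$ and $\Lambda_x:T_xM\to\g^\C$ by
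\[L_x^\C(\xi+i\eta):=L_x\xi+JL_x\eta,\qquad\Lambda_xv:=L_x^*v+i\,d\mu(x)v.\]
Here $\Lambda_x$ is complex linear because $d\mu=-L^*J$. Put $S_x:=\Lambda_xL_x^\C$. The map $S:=S_{x_\infty}$ is the complexification of $L_{x_\infty}^*L_{x_\infty}$, and is therefore Hermitian and positive. So near $x_\infty$ the map $S_x$ is invertible, and $\ker\Lambda$ is a complex bundle of rank $\bar n$ complementary to the image of $L^\C$. Choose a smooth local basis $h_1,\dots,h_{\bar n}$ of this bundle, and enlarge $R$. In the gauge of Lemma \ref{le:gauge} we write $\ze=(\al,v)$ on $\{|z|\ge R\}$ in the coordinates $(b,a,\be)\in\C^{\bar n}\oplus\g^\C\oplus\g^\C$ given by
\begin{equation}\label{eq:coord}
v=\sum_jb_jh_j(u)+L_u^\C a,\qquad\be=\al(\dd_s)+i\al(\dd_t).
\end{equation}

Let $\OO(d)$ be the holomorphic line bundle over $\C$ whose sections are the functions $b$ on $\C\wo\{0\}$, with $z^db$ as the fiber coordinate near $0$. Extended over $S^2$ by the coordinate $b$, it has degree $d$. The extension of $\g_P\otimes\C$ has degree $0$, being a complexification. An isomorphism between complex bundles over $S^2$ of equal rank and degree, given near $\infty$, extends to $S^2$. Hence, after enlarging $R$ again, the coordinates \eqref{eq:coord} extend to complex linear isomorphisms
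\begin{equation}\label{eq:triv}
TM^u\cong\OO(d)\oplus\C^{\bar n-1}\oplus\g^\C,\qquad\g_P\otimes\C\cong\g^\C
\end{equation}
over $\C$. By approximation we may take them of class $W^{1,p}_\loc$. They and their inverses are bounded near $\infty$. By Lemma \ref{le:gauge} and \eqref{eq:B},
\begin{equation}\label{eq:conn}
\na^A\text{ is the trivial connection plus a term with coefficients in }L^p_\lam.
\end{equation}
Here and below, on the disc $\{|z|\le2\}$ we use the coordinate $z^db$ for $\OO(d)$.

Let $X_d$ be the Banach space of $W^{1,p}_\loc$-sections of $\OO(d)$ with finite norm $\|b\|_\infty+\|db\|_{p,\lam}$, and $Y_d$ the space of its $L^p_\lam$-sections. Put
\begin{align*}
\widehat\X&:=X_d\oplus X_0^{\bar n-1}\oplus W^{1,p}_\lam(\C,\g^\C\oplus\g^\C),\\
\widehat\Y&:=Y_d\oplus Y_0^{\bar n-1}\oplus L^p_\lam(\C,\g^\C\oplus\g^\C).
\end{align*}
For $|z|\ge R$ we have $\Lambda_uv=S_ua$, so $|\Lambda_uv|$ is comparable to $|a|$. Together with \eqref{eq:conn}, this shows that the norm of $\widehat\X$ is equivalent to
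\begin{equation}\label{eq:norm}
\|\ze\|_w+\big\||\na^A\al|+|L_u^*v|\big\|_{p,\lam}.
\end{equation}

We identify $\Y_w\oplus L^p_\lam(\g_P)$ with $\widehat\Y$ by sending $(\eta,\kappa\,ds\wedge dt,\xi)$ to $(2\eta(\dd_s),\xi+i\kappa)$ and using \eqref{eq:triv}. The \emph{augmented operator} $\widehat\D:=(\D_w,L_w^*)$ then becomes
\begin{equation}\label{eq:aug}
\widehat\D(v,\be)=\Big(\na^A_sv+J\na^A_tv+L_u^\C\be+O(|d_Au||v|),\ (\na^A_s-i\na^A_t)\be+\Lambda_uv\Big).
\end{equation}
It is bounded from $\widehat\X$ to $\widehat\Y$.

\begin{lemma}[The domain]\label{le:domain}
The space $\X_w$ is the kernel of $L_w^*:\widehat\X\to L^p_\lam(\g_P)$, and on it the two norms are equivalent.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:domain}]
Let $\ze\in\X_w$. By \eqref{eq:norm} and \eqref{eq:conn}, it suffices to bound $q:=\Lambda_uv$ and $d\be$ in $L^p_\lam$ by $C\|\ze\|_w$. The functions $\be$, $dq$ and $2\dd\be+q$ satisfy this bound. For $dq$ this follows from $|\na^Aq|\le C(|\na^Av|+|d_Au||v|)$. For $2\dd\be+q$ it follows from the second component of \eqref{eq:aug} and $L_w^*\ze=0$.

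Let $B\sub B'$ be concentric discs of radii $1$ and $2$, and $\chi$ a bump function on $B'$ of integral $1$. Then
\[\int\chi q=\int\chi\,(2\dd\be+q)+\int2(\dd\chi)\be.\]
Poincar\'e's inequality and the interior $L^p$-estimate for $\dd$ therefore give
\[\|q\|_{L^p(B')}+\|d\be\|_{L^p(B)}\le C\big\||\be|+|dq|+|2\dd\be+q|\big\|_{L^p(B')}.\]
We raise this to the power $p$, multiply by the value of $\lan z\ran^{\lam p}$ at the center, and sum over the centers in $\mathbb Z+i\mathbb Z$. This proves the lemma.
\end{proof}

\section{The model operators}
We will use two compactness facts.
\begin{enumerate}[(K1)]
\item Multiplication by a bounded function that tends to $0$ at $\infty$ is compact from $W^{1,p}_\lam$ to $L^p_\lam$. This follows from Rellich's theorem, and holds for every weight.
\item An operator of order zero with coefficients in $L^p_\lam$ is compact from $\widehat\X$ to $\widehat\Y$. Indeed, a bounded sequence in $\widehat\X$ is uniformly bounded and has a locally uniformly convergent subsequence, so dominated convergence applies.
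\end{enumerate}

\begin{prop}[Model operators]\label{prop:model}
\begin{enui}
\item The operator
\[T_S:W^{1,p}_\lam\to L^p_\lam,\qquad T_S(a,\be):=(2\bar\dd a+\be,\ 2\dd\be+Sa),\]
is Fredholm of index $0$.
\item If $\lam<2-2/p$, then $\bar\dd:X_d\to Y_d$ is Fredholm of real index $2d+2$, for every $d\in\mathbb Z$.
\end{enui}
\end{prop}
\begin{proof}[Proof of Proposition \ref{prop:model}]
We prove {\bf statement (i)}. Diagonalizing $S$ and using Remark \ref{rmk:used}(b), we see that the unweighted operator $T_S:W^{1,p}\to L^p$ has the bounded inverse
\[(f,g)\mapsto(S-\Delta)^{-1}\big(g-2\dd f,\ Sf-2\bar\dd g\big).\]
Conjugation by $\lan z\ran^\lam$ adds a term of order zero with coefficients $O(\lan z\ran^{-1})$. This term is compact by (K1).

We prove {\bf statement (ii)}, first for $d=0$. For $f\in C_c^\infty(\C)$ let $\mathcal Cf:=(\pi z)^{-1}*f$ be the Cauchy transform, so that $\bar\dd\mathcal Cf=f$. Splitting the integral according to whether $|z-y|\le|y|$, we obtain
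\[\int_\C|z-y|^{-p'}\lan y\ran^{-\lam p'}dy\le2\int_\C|y|^{-p'}\lan y\ran^{-\lam p'}dy<\infty,\]
because $p'<2<(1+\lam)p'$. By H\"older's inequality, $\|\mathcal Cf\|_\infty\le C\|f\|_{p,\lam}$. Remark \ref{rmk:used}(c), with $\ga=0$ and $\ga=\lam$, gives $\|\dd\mathcal Cf\|_{p,\lam}\le C\|f\|_{p,\lam}$. By density, $\mathcal C$ extends to a right inverse $Y_0\to X_0$ of $\bar\dd$. By Liouville's theorem the kernel of $\bar\dd$ consists of the constants. So the index is $2$.

Now let $d$ be arbitrary, and let $B$ be the open unit disc. Let $Y'\sub Y_d$ consist of the sections that vanish on $B$; this space does not depend on $d$. Put $X_d':=\bar\dd^{-1}(Y')\sub X_d$. Let $\chi$ be a compactly supported cutoff function that equals $1$ on $B$. For $f\in Y_d$, the section $b:=\chi z^{-d}\mathcal C(1_Bz^df)\in X_d$ solves $\bar\dd b=f$ on $B$. Hence $Y_d=\bar\dd X_d+Y'$. It follows that $\bar\dd:X_d\to Y_d$ and $\bar\dd:X_d'\to Y'$ have the same kernel and isomorphic cokernels.

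On $B$ the elements of $X_d'$ are meromorphic, with at most a pole of order $d$ at $0$. Therefore $X_{d-1}'$ is a subspace of $X_d'$ of complex codimension one. By induction from $d=0$ in both directions, the kernel and cokernel have finite dimension, and the real index is $2d+2$.
\end{proof}

\section{Proof of the Fredholm result}
\begin{proof}[Proof of Theorem \ref{thm:Fredholm}]
We prove {\bf statement (i)}. The space $\Y_w$ is a weighted $L^p$-space. By Lemma \ref{le:domain}, $\X_w$ is a closed subspace of the Banach space $\widehat\X$, with an equivalent norm.

We prove {\bf statement (ii)}. By \eqref{eq:coord}, \eqref{eq:conn} and \eqref{eq:aug}, we have
\[\widehat\D(b,a,\be)=\big(2\bar\dd b,\ T_S(a,\be)\big)+\big(0,0,1_{\{|z|\ge R\}}(S_u-S)a\big)+B(b,a,\be),\]
where $B$ has order zero and coefficients in $L^p_\lam$. The last two terms are compact, by (K1) and (K2). By Proposition \ref{prop:model}, $\widehat\D$ is Fredholm of index
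\[(2d+2)+2(\bar n-1)+0=2\bar n+2d.\]

We claim that $L_w^*:\widehat\X\to L^p_\lam(\g_P)$ is surjective. It is a component of the Fredholm operator $\widehat\D$. So its image has finite codimension, and is therefore closed. Let $\xi\in L^{p'}_{-\lam}(\g_P)$ annihilate the image. Testing with compactly supported pairs $(\al,0)$ and $(0,v)$ gives
\[d_A\xi=0\ \text{ weakly},\qquad L_u\xi=0.\]
As $A$ is continuous, the first equation shows that $\xi\in W^{1,p'}_\loc$ and that $|\xi|$ is constant. The second shows that $\xi=0$ near $\infty$, where $u\in M^*$. Hence $\xi=0$, and the claim follows.

By Lemma \ref{le:domain}, $\D_w:\X_w\to\Y_w$ is bounded and has the same kernel as $\widehat\D$. Since $L_w^*$ is surjective, the map $y\mapsto(y,0)$ induces an isomorphism from the cokernel of $\D_w$ to that of $\widehat\D$. So $\D_w$ is Fredholm of index
\[2\bar n+2d=\dim M-2\dim G+2\lan c_1^G(M,\om),[W]\ran.\]
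This proves Theorem \ref{thm:Fredholm}.
\end{proof}

\backmatter
\end{document}
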